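\documentclass[11pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,linkcolor=purple,citecolor=purple]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathcal{S}^n}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dW}{\mathsf{d}_{\mathcal{W}}}
\newcommand{\dF}{\mathsf{d}_{\mathcal{F}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\sn}[1]{\lVert #1\rVert_\infty}

\title{\large\bf RANDOM FIELD APPROXIMATION VIA HEAT-SMOOTHED WHITE NOISE\\
WITH APPLICATIONS TO WIDE RANDOM NEURAL NETWORKS}
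\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Balasubramanian, Goldstein, Ross and Salim bound the Wasserstein distance, in
sup-norm, between two random fields on the $n$-sphere by a smooth test function
distance plus regularization errors. We give a short proof of a stronger form of
their theorem. Gaussian noise is added to the field before the heat semigroup is
applied, instead of afterwards. The argument then needs only the Cauchy--Schwarz
inequality and two derivatives of a finite-dimensional Gaussian density, and the
factor $d\,\eps^{-2(n+\iota)}$ in their bound improves to $\eps^{-n}$. We also
rederive their Gaussian approximation bounds for wide random neural networks, with
better rates and without Stein's equation or off-diagonal heat kernel estimates.
\end{abstract}

\section{Introduction}

Many random fields, among them the outputs of wide neural networks at
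initialization, are close in law to Gaussian fields. A natural measure of the error
is the Wasserstein distance with respect to sup-norm, which controls extrema as well
as finite-dimensional distributions. The methods of Stein and Lindeberg, however,
most readily handle test functions with about three derivatives. A smoothing
inequality is needed to pass from those to Lipschitz test functions.

\citet{BRZ} proved such an inequality for processes on an interval.
\citet{BGRS}, referred to below as BGRS, proved one for fields on the sphere, which
they call their Master Theorem. They build a Gaussian field from a fractional power
of the Laplacian, identify its Cameron--Martin space, show that the heat semigroup
maps continuous functions into that space, and differentiate the Cameron--Martin
formula.

We show that a different choice of noise makes all four steps unnecessary.
Section~\ref{sec:master} states the resulting inequality, whose complete proof
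occupies Sections~\ref{sec:smooth} and~\ref{sec:wass}. Section~\ref{sec:app} states
its consequences for neural networks. No result of BGRS is used in the proofs.

\subsection{A smoothing inequality for random fields}\label{sec:master}

Let $n,d\ge1$, let $\Sn\subset\R^{n+1}$ be the unit sphere, and write $|\cdot|$ for
Euclidean norms. Give $C(\Sn;\R^d)$ the norm $\sn f=\sup_x|f(x)|$. A \emph{random
field} is a random element $F$ of this space with $\E\sn F<\infty$, the condition
under which the distances below are defined. For a symmetric $k$-linear form put
$\|Q\|=\sup_{\sn g=1}|Q[g,\dots,g]|$, and let $D$ denote the Fr\'echet derivative.

Let $\cW$ be the class of $1$-Lipschitz functions $\zeta:C(\Sn;\R^d)\to\R$, and
let $\cF$ be the class of twice differentiable $\zeta$ such that, for all $f,h$,
\[
 \|D\zeta(f)\|\le1,\qquad \|D^2\zeta(f)\|\le1,\qquad
 \|D^2\zeta(f)-D^2\zeta(h)\|\le\sn{f-h}.
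\]
The distances $\dW(F,H)$ and $\dF(F,H)$ are the suprema of
$|\E\zeta(F)-\E\zeta(H)|$ over these two classes. Finally, let
$P_t=e^{t\Delta/2}$ be the heat semigroup of the sphere, let $\Theta(t)$ be its
trace on scalar functions, and write $f_t=P_tf$, with $P_t$ acting on each
coordinate.

\begin{theorem}[Master Theorem]\label{thm:master}
For all random fields $F,H\in C(\Sn;\R^d)$ and all $\eps,\delta\in(0,1]$,
\begin{equation}\label{eq:master}
 \dW(F,H)\le \Theta(\eps)^2\,\delta^{-2}\,\dF(F,H)
   +\E\sn{F-F_\eps}+\E\sn{H-H_\eps}+2\delta\sqrt d ,
\end{equation}
and $\Theta(\eps)^2\le C\eps^{-n}$ with $C$ depending only on $n$.
\end{theorem}

Theorem~1.1 of BGRS is the same bound, up to a constant depending on $n$ and
$\iota>0$, with the larger factor $d\,\eps^{-2(n+\iota)}$ in place of
$\Theta(\eps)^2$. It therefore follows from Theorem~\ref{thm:master}.\footnote{BGRS
define $f_\eps$ as $e^{\eps\Delta/2}f$, but the series they display for it omits the
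constant harmonic. Their theorem follows under that reading too. If $\bar f$ is the
mean of $f$ and $f_\eps^\circ=f_\eps-\bar f$, then $f-f_\eps^\circ$ has mean
$\bar f$, so $\sn{f-f_\eps}\le2\sn{f-f_\eps^\circ}$.}

Here is the idea. BGRS replace a Lipschitz $\zeta$ by $\E\zeta(P_\eps f+\delta S)$,
where the law of $S$ does not depend on $\eps$. They must then estimate $P_\eps f$ in
the Cameron--Martin norm of $S$. We use instead
\[
 f\longmapsto \E\,\zeta\bigl(P_\eps(f+s\xi)\bigr),\qquad \xi\text{ white noise}.
\]
The cost of shifting white noise by $f$ is measured by the $L^2$ norm of $f$, which
is at most $\sn f$. So the derivative bounds do not involve $\eps$, $n$ or $d$. It
remains to bound the size of $P_\eps\xi$, and Cauchy--Schwarz does this. We keep
only finitely many harmonics until the last line, so white noise never has to be
constructed.

\subsection{Consequences for wide random neural networks}\label{sec:app}

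Fix $L\ge2$, widths $n_0=n+1,n_1,\dots,n_L$, and a Lipschitz function
$\sigma:\R\to\R$, applied to vectors coordinatewise. For $x\in\Sn$ set
\[
 F^{(1)}(x)=W^{(0)}x+b^{(0)},\qquad
 F^{(\ell+1)}(x)=W^{(\ell)}\sigma\bigl(F^{(\ell)}(x)\bigr)+b^{(\ell)},
 \quad 1\le\ell<L.
\]
The $n_{\ell+1}\times n_\ell$ matrices $W^{(\ell)}$ and the vectors $b^{(\ell)}$ are
all independent, and $b^{(\ell)}\sim N(0,c_b^{(\ell)}I)$. The rows of $W^{(0)}$ are
i.i.d. For $\ell\ge1$, the entries of $W^{(\ell)}$ are independent and centered, with
variance $c_w^{(\ell)}/n_\ell$. Put $G^{(1)}=F^{(1)}$, and let $G^{(\ell+1)}$ have
i.i.d.\ centered Gaussian coordinates with covariance function
\[
 c_w^{(\ell)}\,\E\bigl[\sigma(G_1^{(\ell)}(x))\,\sigma(G_1^{(\ell)}(y))\bigr]
 +c_b^{(\ell)}.
\]
Write $\|X\|_q=(\E|X|^q)^{1/q}$, and for $q>n$ define
\begin{equation}\label{eq:kappa}
 a=1-\frac nq,\qquad \kappa=\frac{a}{6a+4n}.
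\end{equation}

\begin{theorem}\label{thm:lip}
Suppose that $q>n$, $q\ge3$, and $\|W_{ij}^{(\ell)}\|_q\le Kn_\ell^{-1/2}$ for all
$i,j,\ell$. Then
\[
 \dW(F^{(L)},G^{(L)})\le c\,(1+\Lip_\sigma)^{3(L-1)}\sum_{\ell=1}^{L-1}
 n_{\ell+1}^{1/2}\Bigl(1\wedge\frac{n_{\ell+1}^2}{n_\ell}\Bigr)^{\kappa}
 \prod_{j=\ell+1}^{L-1}\E\|W^{(j)}\|_\op ,
\]
where $c$ depends only on $n,q,K,L,\sigma(0)$ and the $c_b^{(\ell)}$.
\end{theorem}

\begin{theorem}\label{thm:smooth}
If, in addition, $\sigma$ has three bounded derivatives, then
\[
 \dW(F^{(L)},G^{(L)})\le c\,n_L^{1/2}\Bigl(1\wedge\frac{\beta_L^2}{n_L}\Bigr)^{\kappa},
 \qquad
 \beta_L=\sum_{\ell=1}^{L-1}\frac{n_{\ell+1}^{3/2}}{n_\ell^{1/2}}
 \prod_{j=\ell+1}^{L-1}\max\bigl\{1,\E\|W^{(j)}\|_\op^3\bigr\},
\]
where $c$ now depends also on the bounds for these derivatives.
\end{theorem}

\begin{remark}
These results imply Theorems~1.2 and~1.4 of BGRS. Their moment hypothesis is ours
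with $q=2p$, where $p>n$ is an integer (see their Lemma~6.2), so that $q\ge4$. In
place of our two factors $(1\wedge\cdots)^\kappa$ they have the larger quantities
\[
 (n_{\ell+1}^4/n_\ell)^\gamma\quad\text{and}\quad(n_L\beta_L^2)^\gamma,
 \qquad\text{where}\quad
 \gamma=\frac{1-n/p}{6(1-n/p)+8(n+\iota)}<\kappa .
\]
They also have logarithmic factors, which we read as being at least $1$, since
otherwise their bounds could vanish or be negative. When all moments are available,
the exponent approaches $1/(4n+6)$ here and $1/(8n+6)$ there. As in BGRS, the bounds
are small only when each hidden layer is much wider than the next.
\end{remark}

\subsubsection{Relation to earlier work}

The closest work is BGRS, and we know of no other proof of their Master Theorem. The
form of \eqref{eq:master}, and the plan of regularizing the path, adding a Gaussian
and using the triangle inequality, are due to them and to \citet{BRZ}. The induction
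over layers in Section~\ref{sec:nn} also comes from BGRS. What we change in the
smoothing is the choice of noise, which allows the reduction to finite dimensions.

The other ingredients are known. The Gaussian computation in Lemma~\ref{lem:smooth}
is standard; see \citet[Section~4.2]{Raic}. \citet{CD} combine finite-dimensional
projection with Gaussian smoothing to prove a Wasserstein bound in Donsker's theorem.
Lemma~\ref{lem:lind} is the replacement argument of \citet{Lindeberg}, whose use in
Banach spaces is classical \citep{PR}. Lemma~\ref{lem:reg} is a Kolmogorov-type
estimate, obtained by the usual dyadic semigroup proof of a Sobolev embedding.

For networks with general weights, \citet{BR} and \citet{Celli} treat finitely many
inputs. \citet{GKR} use a Lindeberg principle to replace the weights by Gaussian
ones, under regularity assumptions on the activation. At the level of fields,
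\citet{Favaro} obtain sup-norm rates for Gaussian weights and smooth activations, and
\citet{WAG} obtain the rate $n_1^{-1/2}$ for one hidden layer, Gaussian weights and
polynomial activations.

\subsubsection{Further directions}

The proof of \eqref{eq:master} applies to any closed Riemannian manifold with
normalized volume, if $\Theta(\eps)$ is taken to be the maximum of the heat kernel on
the diagonal. For the networks, we do not address the optimal exponent, or the case
in which all widths grow at the same rate.

\medskip
Section~\ref{sec:smooth} constructs the smoothing, and Section~\ref{sec:wass} proves
Theorem~\ref{thm:master}. The remaining sections are needed only for the
application. Sections~\ref{sec:lind} and~\ref{sec:reg} estimate the terms on the
right of \eqref{eq:master}, and Section~\ref{sec:nn} proves Theorems~\ref{thm:lip}
and~\ref{thm:smooth}.

\section{Gaussian smoothing before the heat flow}\label{sec:smooth}

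\subsection{The heat semigroup on the sphere}

We use the following textbook facts; see \citet[Chapter~1]{DX} and \citet{BGL}. Let
$\nu$ be the uniform probability measure on $\Sn$. The space $L^2(\nu)$ has an
orthonormal basis of real spherical harmonics. Those of degree $k\ge0$ are
eigenfunctions of $-\Delta$ with eigenvalue $k(k+n-1)$. There are
$d_k\le2(k+1)^{n-1}$ of them, and their squares sum to the constant $d_k$. List the
whole basis as $\varphi_1,\varphi_2,\dots$, with eigenvalues
$0=\lambda_1\le\lambda_2\le\cdots$. The kernel of $P_t$ with respect to $\nu$ is
\[
 p_t(x,y)=\sum_je^{-t\lambda_j/2}\varphi_j(x)\varphi_j(y),
\]
and $p_t(x,\cdot)$ is a probability density. For continuous $f$ we have
$\sn{P_tf}\le\sn f$, and $P_tf\to f$ uniformly as $t\to0$.

Grouping terms by degree shows that $p_t(x,x)=\sum_je^{-t\lambda_j/2}=\Theta(t)$ for
every $x$. Comparison with an integral gives
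\begin{equation}\label{eq:trace}
 1\le\Theta(t)\le2\sum_{k\ge0}(k+1)^{n-1}e^{-tk^2/2}\le C_n\,t^{-n/2},
 \qquad 0<t\le1 .
\end{equation}

\subsection{Smoothing a Lipschitz function}

Fix $\eps$, and put $\mu_j=e^{-\eps\lambda_j/2}$ and $\Theta=\Theta(\eps)$. Since
$\sum_j\mu_j\varphi_j(x)^2=\Theta$, the Cauchy--Schwarz inequality gives, for any
vectors $v_j\in\R^d$,
\begin{equation}\label{eq:CS}
 \Bigl\|\sum_j\mu_jv_j\varphi_j\Bigr\|_\infty^2\le\Theta\sum_j\mu_j|v_j|^2 .
\end{equation}
Let $\hat f_j=\int f\varphi_j\,d\nu\in\R^d$, so that
$\sum_j|\hat f_j|^2\le\sn f^2$ by Bessel's inequality. With $Z_1,Z_2,\dots$
independent standard Gaussian vectors in $\R^d$, define
\[
 T_mf=\sum_{j\le m}\mu_j\hat f_j\varphi_j,\qquad
 S_m=\sum_{j\le m}\mu_jZ_j\varphi_j .
\]
Apply \eqref{eq:CS} once to the tail $P_\eps f-T_mf$ and once to $S_m$. With
$r_m=(\Theta\mu_{m+1})^{1/2}$, which tends to $0$, this gives
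\begin{equation}\label{eq:two}
 \sn{P_\eps f-T_mf}\le r_m\sn f,\qquad \E\sn{S_m}^2\le d\,\Theta^2 .
\end{equation}
In particular, $\sn{T_mf}\le(1+r_m)\sn f$.

\begin{lemma}\label{lem:smooth}
Let $\zeta\in\cW$, $s\in(0,1]$ and $\psi(f)=\E\zeta(T_mf+sS_m)$. Then
$s^2\psi/(1+r_m)\in\cF$.
\end{lemma}

\begin{proof}
Write $\hat f=(\hat f_j)_{j\le m}$ and $Z=(Z_j)_{j\le m}$, both in $\R^{dm}$. Then
$\psi(f)=\E u(\hat f+sZ)$, where $u(v)=\zeta(\sum_{j\le m}\mu_jv_j\varphi_j)$ is
Lipschitz on $\R^{dm}$. Thus $\psi$ is the convolution of $u$ with a Gaussian
density, composed with the bounded linear map $f\mapsto\hat f$, and so it is smooth.
Differentiating the density gives, for $k=0,1,2$,
\[
 D^k\psi(f)[g,\dots,g]=s^{-k}\,\E\bigl[\zeta(T_mf+sS_m)\,Y_k\bigr],
 \qquad Y_0=1,\quad Y_1=\langle Z,\hat g\rangle,\quad Y_2=Y_1^2-|\hat g|^2 .
\]
If $\sn g=1$, then $Y_1$ is centered normal with variance $|\hat g|^2\le1$. Hence
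$\E|Y_k|\le1$; for $k=2$ this uses $\E|X^2-1|=4/\sqrt{2\pi e}<1$ for standard normal
$X$. The $Y_k$ do not depend on $f$, and $\zeta$ is $1$-Lipschitz, so
\[
 \|D^k\psi(f)-D^k\psi(h)\|\le s^{-k}\sn{T_m(f-h)}\le s^{-2}(1+r_m)\sn{f-h}.
\]
The cases $k=0$ and $k=1$ bound $\|D\psi\|$ and $\|D^2\psi\|$, and the case $k=2$ is
the last condition defining $\cF$.
\end{proof}

\section{Proof of the Master Theorem}\label{sec:wass}

\begin{proof}[Proof of Theorem~\ref{thm:master}]
Let $\zeta\in\cW$, and take $\psi$ as in Lemma~\ref{lem:smooth} with
$s=\delta/\Theta\le1$. The lemma gives
\[
 |\E\psi(F)-\E\psi(H)|\le(1+r_m)\,\Theta^2\delta^{-2}\,\dF(F,H).
\]
By \eqref{eq:two}, for every $f$,
\[
 |\zeta(f)-\psi(f)|\le\sn{f-T_mf}+s\,\E\sn{S_m}
 \le\sn{f-f_\eps}+r_m\sn f+\delta\sqrt d .
\]
Take expectations at $f=F$ and at $f=H$, add the three bounds, and let $m\to\infty$.
This proves \eqref{eq:master}. The estimate of $\Theta(\eps)$ is \eqref{eq:trace}.
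\end{proof}

\section{Bounding the smooth distance by replacement}\label{sec:lind}

\begin{lemma}\label{lem:lind}
Let $R,V_1,\dots,V_N,V_1',\dots,V_N'$ be independent random fields. Suppose that, for
each $j$, the fields $V_j$ and $V_j'$ are centered, have the same covariance
function, and have sup-norms with finite third moments. Then
\[
 \dF\Bigl(R+\sum_jV_j,\;R+\sum_jV_j'\Bigr)
 \le\frac16\sum_j\bigl(\E\sn{V_j}^3+\E\sn{V_j'}^3\bigr).
\]
\end{lemma}

\begin{proof}
Exchanging one summand at a time reduces the claim to $N=1$, and conditioning reduces
it to a deterministic $R=f$. For $\zeta\in\cF$, Taylor's formula gives
\[
 \bigl|\zeta(f+v)-\zeta(f)-D\zeta(f)[v]-\tfrac12D^2\zeta(f)[v,v]\bigr|
 \le\tfrac16\sn v^3 .
\]
At $v=V_1$ and $v=V_1'$ the linear terms have mean zero. It remains to see that
$\E Q[V_1,V_1]=\E Q[V_1',V_1']$ for a bounded bilinear form $Q$. This holds for
$T_mV_1$ and $T_mV_1'$, because both sides are then the same finite linear
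combination of integrals of the covariance function. Let $m\to\infty$ and then
$\eps\to0$, using \eqref{eq:two} and dominated convergence.
\end{proof}

\section{Bounding the regularization error}\label{sec:reg}

Fix $q>n$, recall $a$ and $\kappa$ from \eqref{eq:kappa}, and let $C$ denote
constants depending only on $n$ and $q$. For a random field $F$ define
\[
 [F]=\max\Bigl\{\sup_x\|F(x)\|_q,\ \sup_{x\ne y}\frac{\|F(x)-F(y)\|_q}{|x-y|}\Bigr\}.
\]

\begin{lemma}\label{lem:reg}
For $\eps\in(0,1]$,
\[
 \bigl(\E\sn{F-F_\eps}^q\bigr)^{1/q}\le C[F]\,\eps^{a/2},\qquad
 \bigl(\E\sn F^q\bigr)^{1/q}\le C[F].
\]
\end{lemma}

\begin{proof}
Linear functions are harmonics of degree one, and $|x-y|^2=2-2\langle x,y\rangle$.
Hence $\int p_t(x,y)|x-y|^2\,\nu(dy)=2-2e^{-nt/2}\le nt$, and Minkowski's inequality
gives
\[
 \|F_t(x)-F(x)\|_q\le[F]\int p_t(x,y)\,|x-y|\,\nu(dy)\le[F]\sqrt{nt}.
\]
Cauchy--Schwarz gives $p_t(x,y)\le\Theta(t)$, so by Jensen's inequality
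\begin{equation}\label{eq:ultra}
 \sn{P_th}^q\le\Theta(t)\int|h|^q\,d\nu .
\end{equation}
Take $h=F_t-F$, for which $P_th=F_{2t}-F_t$. Then \eqref{eq:trace} yields
\[
 \bigl(\E\sn{F_{2t}-F_t}^q\bigr)^{1/q}\le\Theta(t)^{1/q}[F]\sqrt{nt}\le C[F]\,t^{a/2},
 \qquad t\le1 .
\]
Summing over $t=\eps/2,\eps/4,\dots$ proves the first claim. The second follows from
the first with $\eps=1$, together with \eqref{eq:ultra} for $t=1$ and $h=F$.
\end{proof}

\begin{corollary}\label{cor:opt}
Let $A\ge1$ and $\rho>0$. If $[F],[H]\le A\sqrt d$ and $\dF(F,H)\le A\sqrt d\,\rho$,
then
\[
 \dW(F,H)\le CA\sqrt d\,(1\wedge\rho^2)^\kappa .
\]
\end{corollary}

\begin{proof}
If $\rho\ge1$, use $\dW(F,H)\le\E\sn F+\E\sn H$ and Lemma~\ref{lem:reg}. Otherwise,
Theorem~\ref{thm:master} and Lemma~\ref{lem:reg} bound $\dW(F,H)$ by
$CA\sqrt d\,(\eps^{-n}\delta^{-2}\rho+\eps^{a/2}+\delta)$. With
$\eps=\rho^{2/(3a+2n)}$ and $\delta=\eps^{a/2}$, each of the three terms equals
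$\rho^{2\kappa}$.
\end{proof}

\section{Proofs of the neural network bounds}\label{sec:nn}

Put $\Lambda=1+\Lip_\sigma$. Constants $c$ may change from line to line, and have the
dependence allowed in the theorem being proved.

We begin with moments. Since $q\ge2$, an $\R^d$-valued field satisfies
$[Y]\le\sqrt d\max_i[Y_i]$. We also have the following three rules.
\begin{enumerate}
\item[(i)] For a scalar field $Y$, $[\sigma(Y)]\le|\sigma(0)|+\Lip_\sigma[Y]$.
\item[(ii)] If $\ell\ge1$ and $Y$ is independent of $W^{(\ell)}$, then
$[(W^{(\ell)}Y)_i]\le c\max_j[Y_j]$. Indeed, the Marcinkiewicz--Zygmund inequality
states that $\E|\sum_jX_j|^q\le C_q\E(\sum_jX_j^2)^{q/2}$ for independent centered
$X_j$. Apply it conditionally on $Y$, and then use Minkowski's inequality in
$L^{q/2}$, to get
$\|\sum_jW_{ij}^{(\ell)}U_j\|_q^2\le c\,n_\ell^{-1}\sum_j\|U_j\|_q^2$ for
$U=Y(x)$ and for $U=Y(x)-Y(y)$.
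\item[(iii)] For a scalar field $Y$, the centered Gaussian field $Y'$ with covariance
$\E[Y(x)Y(y)]$ satisfies $[Y']\le c[Y]$, because all moments of a centered Gaussian
are controlled by the second. If $[Y]<\infty$, then $Y'$ has a continuous version by
Kolmogorov's criterion.
\end{enumerate}
The triangle inequality gives $[F_i^{(1)}]\le c$, as $n_0=n+1$. Since
$c_w^{(\ell)}\le K^2$ and $[b_i^{(\ell)}]\le c$, induction using (i)--(iii) shows
that
\begin{equation}\label{eq:mom}
 [F_i^{(\ell)}],\ [G_i^{(\ell)}]\le c\Lambda^{\ell-1},\qquad
 [\sigma(G_i^{(\ell)})]\le c\Lambda^\ell .
\end{equation}

Now fix a layer $1\le\ell<L$, and write $N=n_\ell$ and $d=n_{\ell+1}$. Let
$\Phi(f)=W^{(\ell)}\sigma(f)+b^{(\ell)}$, so that $F^{(\ell+1)}=\Phi(F^{(\ell)})$.
Take $G^{(\ell)}$ independent of $(W^{(\ell)},b^{(\ell)})$, and put
$\widehat F^{(\ell+1)}=\Phi(G^{(\ell)})$.

\begin{lemma}\label{lem:layer}
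We have
\[
 \dF(\widehat F^{(\ell+1)},G^{(\ell+1)})\le c\Lambda^{3\ell}\frac{d^{3/2}}{N^{1/2}},
 \qquad
 \dW(\widehat F^{(\ell+1)},G^{(\ell+1)})
 \le c\Lambda^{3\ell}\sqrt d\,\Bigl(1\wedge\frac{d^2}N\Bigr)^\kappa .
\]
\end{lemma}

\begin{proof}
Let $V_j$ be the $j$th column of $W^{(\ell)}$ multiplied by $\sigma(G_j^{(\ell)})$.
Then $\widehat F^{(\ell+1)}=b^{(\ell)}+\sum_{j\le N}V_j$. The $V_j$ are centered, and
they are independent because the coordinates of $G^{(\ell)}$ are i.i.d. Let the
$V_j'$ be independent centered Gaussian fields with the same covariance functions,
independent of everything else. Then $b^{(\ell)}+\sum_jV_j'$ has the law of
$G^{(\ell+1)}$.

By \eqref{eq:mom} and (iii), $[V_j],[V_j']\le c\Lambda^\ell(d/N)^{1/2}$. As $q\ge3$,
Lemma~\ref{lem:reg} bounds $\E\sn{V_j}^3$ and $\E\sn{V_j'}^3$ by
$c\Lambda^{3\ell}(d/N)^{3/2}$, and Lemma~\ref{lem:lind} gives the first claim. By
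\eqref{eq:mom} and (ii), $[\widehat F^{(\ell+1)}]$ and $[G^{(\ell+1)}]$ are at most
$c\Lambda^\ell\sqrt d$. The second claim is therefore Corollary~\ref{cor:opt} with
$A=c\Lambda^{3\ell}$ and $\rho=d/\sqrt N$.
\end{proof}

\subsection{Lipschitz activations: Proof of Theorem~\ref{thm:lip}}

Given $(W^{(\ell)},b^{(\ell)})$, the map $\Phi$ is Lipschitz with constant
$\Lip_\sigma\|W^{(\ell)}\|_\op$. Conditioning and the triangle inequality give
\[
 \dW(F^{(\ell+1)},G^{(\ell+1)})\le\Lambda\,\E\|W^{(\ell)}\|_\op\,
 \dW(F^{(\ell)},G^{(\ell)})+\dW(\widehat F^{(\ell+1)},G^{(\ell+1)}).
\]
Insert Lemma~\ref{lem:layer} and iterate, starting from $F^{(1)}=G^{(1)}$. The term
from layer $\ell$ carries the factor
$\Lambda^{3\ell}\Lambda^{L-1-\ell}\le\Lambda^{3(L-1)}$, which proves the theorem.
\qed

\subsection{Smooth activations: Proof of Theorem~\ref{thm:smooth}}

Condition on $(W^{(\ell)},b^{(\ell)})$ and put $w=\|W^{(\ell)}\|_\op$. With products
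taken coordinatewise,
\[
 D\Phi(f)[g]=W^{(\ell)}\bigl(\sigma'(f)g\bigr),\qquad
 D^2\Phi(f)[g,h]=W^{(\ell)}\bigl(\sigma''(f)gh\bigr).
\]
Such products satisfy $|uv|\le|v|\max_i|u_i|\le|u||v|$. Hence $D\Phi$ and $D^2\Phi$
are bounded by $cw$, and $\Phi$, $D\Phi$ and $D^2\Phi$ are all $cw$-Lipschitz. For
$\zeta\in\cF$, the chain rule gives
\[
 D^2(\zeta\circ\Phi)(f)[g,g]
 =D^2\zeta(\Phi(f))\bigl[D\Phi(f)[g],D\Phi(f)[g]\bigr]
  +D\zeta(\Phi(f))\bigl[D^2\Phi(f)[g,g]\bigr].
\]
By polarization, $|D^2\zeta(\cdot)[g,h]|\le2\sn g\sn h$, so every factor here is
bounded and Lipschitz in $f$. It follows that the first two derivatives of
$\zeta\circ\Phi$, and the Lipschitz constant of the second, are at most $c(1+w^3)$.
Taking expectations and using Lemma~\ref{lem:layer}, we obtain
\[
 \dF(F^{(\ell+1)},G^{(\ell+1)})
 \le c\max\bigl\{1,\E\|W^{(\ell)}\|_\op^3\bigr\}\,\dF(F^{(\ell)},G^{(\ell)})
 +c\,\frac{n_{\ell+1}^{3/2}}{n_\ell^{1/2}} .
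\]
Iteration gives $\dF(F^{(L)},G^{(L)})\le c\beta_L$. By \eqref{eq:mom},
Corollary~\ref{cor:opt} applies with $d=n_L$, $A=c$ and $\rho=\beta_L/\sqrt{n_L}$,
and yields the theorem. \qed

\end{document}
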